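\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\tr{\operatorname{tr}}
\def\SU{\operatorname{SU}}
\def\vol{\operatorname{vol}}
\def\p{\partial}
\def\pb{\bar\partial}
\def\cA{{\cal A}}
\def\cF{{\cal F}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\vphi{\varphi}
\def\ve{\varepsilon}
\def\veb{\bar\varepsilon}
\def\ch{\widehat c}
\def\lh{\widehat\lambda}

\title{The Target-Spaces of $N=2$ Heterotic Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a compact $N=1$ heterotic background has $N\ge2$ space-time supersymmetry as soon as its torsional connection has one parallel vector field. The target-space is then a flat torus or a Seifert $T^2$ fibration over a K3 orbifold. Up to finite covers there are exactly thirty-nine such manifolds, and each carries a solution with quantized flux.
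\end{abstract}

\section{Introduction}

Heterotic vacua with eight supercharges are among the few classes of compact flux backgrounds for which one can hope to have a complete list. The basic examples are principal $T^2$ bundles over K3. They were found by duality~\cite{DRS}, constructed in supergravity in~\cite{GP,FY,BBFTY}, and can by now be followed into the stringy regime~\cite{IMP}.

On the world-sheet, $N=2$ supersymmetry in four dimensions requires a (0,2)+(0,4) superconformal algebra~\cite{BD}. Melnikov and Minasian~\cite{MM}, in an analysis completed in~\cite{MMT}, asked when a non-linear sigma model (NLSM) realizes this algebra. They concluded that the target-space $X$ is a principal $T^2$ bundle over K3. Their argument assumes the full algebra and two commuting isometries, and it takes those isometries to generate a free torus action.

The last assumption excludes solutions. Fino, Grantcharov and Vezzoni~\cite{FGV}, and then Fino, Grantcharov and Medel~\cite{FGM}, found smooth backgrounds fibered over singular K3 surfaces. Isra\"el, Melnikov, Minasian and Proto~\cite{IMMP} pointed out that these had been missed, and suggested that with their inclusion the list should be complete. We are not aware of a proof. Among other things, one must exclude isometries with non-compact orbits.

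In this note we prove completeness, and from a much weaker hypothesis than that of~\cite{MM}. We assume only a compact $N=1$ background with one non-zero vector field parallel for the torsional connection $\nabla^-$. We do not assume that this vector field preserves the complex structure, the flux, the dilaton or the gauge field. The results are the following.
\begin{enumerate}
\item The NLSM has (0,2)+(0,4) supersymmetry.
\item Either $X$ is a flat $T^6$ without flux, or it is a Seifert $T^2$ fibration over a K3 surface with at worst $A$-type singularities. In the second case the data obey a tadpole condition, and that condition suffices for a solution to exist.
\item A finite cover of $X$ is diffeomorphic to exactly one of the thirty-nine manifolds
\begin{equation}\label{eq:list}
T^6,\qquad K3\times T^2,\qquad Y_k\times S^1\quad(3\le k\le21),\qquad M_r\quad(3\le r\le20),
\end{equation}
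where $Y_k=\#_k(S^2\times S^3)$ and $M_r=\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$. Each of them carries a solution with quantized $H$-flux. On every $M_r$ the gauge field can be taken to vanish.
\end{enumerate}
Principal bundles over a smooth K3 account for three entries: $K3\times T^2$, $Y_{21}\times S^1$ and $M_{20}$.

The families $Y_k\times S^1$ and $M_r$ already appear in~\cite{FGV,FGM}, where the Bianchi identity is solved with the Chern connection and $\alpha'$ is a free parameter. It is also remarked in~\cite{FGM} that a simply connected Seifert $T^2$ fibration over a K3 orbifold is some $M_r$.\footnote{The existence theorem of~\cite{FGM} is stated for $4\le k\le22$ and $5\le r\le22$, with the value $22$ assigned to a smooth base. A smooth base gives $k=21$ and $r=20$, so the labels there need some adjustment before they are compared with ours.} The new content of the third result is that no other manifold occurs, that the ranges are sharp, and that every entry survives flux quantization.

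Our statements concern smooth geometries that solve the supersymmetry conditions and the one-loop Bianchi identity. The flux examples have string-scale fibers, so the usual cautions about the $\alpha'$ expansion apply~\cite{MMS}. We do not construct the exact conformal field theories.

Section~\ref{s:warm} fixes the equations and the hypothesis. We derive the first two results in section~\ref{s:N2} and the third in section~\ref{s:top}, and we end with some remaining questions.

\section{Warm-up with $N=1$ backgrounds}\label{s:warm}

\subsection{The supersymmetry conditions}

We use the conventions of~\cite{MM}. Let $X$ be a compact connected complex three-fold with complex structure $J$, Hermitian metric $g$, and a $(3,0)$-form $\Omega$ of constant norm. In a suitable local unitary coframe
\begin{equation}
\omega=g(J\cdot,\cdot)=\tfrac i2\sum_a\ve^a\wedge\veb^a,\qquad \Omega=\ve^1\wedge\ve^2\wedge\ve^3 .
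\end{equation}
Let $\vphi$ be the dilaton, a function on $X$, and let $E$ be a real vector bundle with metric connection $\cA$ and curvature $\cF$. We call these data an \emph{$N=1$ background} if $\cF$ is a primitive $(1,1)$-form and~\cite{Strominger,Hull}
\begin{gather}
d(e^{-2\vphi}\Omega)=0,\qquad d(e^{-2\vphi}\omega\wedge\omega)=0,\qquad H=i(\p-\pb)\omega,\label{eq:susy}\\
dH=\frac{\alpha'}4\left(\tr\cF^2-\tr R_+^2\right),\qquad\alpha'>0.\label{eq:bianchi}
\end{gather}
Traces are taken in the real vector representations. Here $R_+$ is the curvature of $\nabla^+$, and the twisted connections are given in terms of the Levi-Civita connection by
\begin{equation}
g(\nabla^\pm_UV,W)=g(\nabla_UV,W)\mp\tfrac12H(U,V,W).
\end{equation}
Thus $\nabla^-$ has torsion $H$, and
\begin{equation}\label{eq:pm}
\nabla^+_UV-\nabla^-_VU=[U,V].
\end{equation}
The conditions (\ref{eq:susy}) imply $\nabla^-J=0$ and $\nabla^-\Omega=0$~\cite{Strominger}. Flux quantization is not needed for the necessary conditions, and we postpone it to section~\ref{s:quant}.

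\subsection{A parallel vector field}

Our only further assumption is that there is a unit vector field $v$ with
\begin{equation}\label{eq:hyp}
\nabla^-v=0.
\end{equation}
This holds whenever there is a second $\nabla^-$-parallel Weyl spinor, since $\mathbf4=\mathbf1\oplus\mathbf3$ under $\SU(3)$. It also holds in the setting of~\cite{MM}. There the $\SU(2)$ R-symmetry supplies a parallel $(2,0)$-form, which we may contract with $\overline\Omega$.

Set $v_1=v$ and $v_2=Jv$, and let $\eta^I$, $I=1,2$, be the dual one-forms. Both vectors are parallel. The symmetric and antisymmetric parts of $\nabla^-\eta^I=0$ give
\begin{equation}\label{eq:kill}
\cL_{v_I}g=0,\qquad f^I\equiv d\eta^I=\iota_{v_I}H .
\end{equation}
We adapt the coframe so that $\ve^3=\eta^1+i\eta^2$ and define three parallel two-forms by
\begin{equation}
\omega_1+i\omega_2=\ve^1\wedge\ve^2,\qquad\omega_3=\omega-\eta^1\wedge\eta^2 .
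\end{equation}
We will write $\varpi_a=e^{-2\vphi}\omega_a$. A form is \emph{horizontal} if both $\iota_{v_I}$ annihilate it, and \emph{basic} if both $\cL_{v_I}$ do as well. Horizontal forms of degree greater than four vanish.

In space-time language, (\ref{eq:hyp}) provides an extra solution of the gravitino equation only. In general such a solution need not satisfy the dilatino equation; the resulting ``descendant'' geometries are studied in~\cite{GPR,Pap}. We will use compactness to rule them out.

\section{The geometry of $N=2$ backgrounds}\label{s:N2}

\subsection{Holomorphy of the isometries}

Let $Z=\frac12(v_1-iv_2)$, and consider the $(2,0)$-form
\begin{equation}
\sigma=\iota_Z(e^{-2\vphi}\Omega)=\varpi_1+i\varpi_2 .
\end{equation}
We claim that $\sigma$ is closed. In holomorphic coordinates the $(0,2)$ part of $\cL_Zg=0$ reads
\begin{equation}
g_{c\bar b}\,\p_{\bar a}Z^c+g_{c\bar a}\,\p_{\bar b}Z^c=0 .
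\end{equation}
Hence the components $\mu_{ab}$ of $\pb Z$ in a unitary frame are antisymmetric. Since $e^{-2\vphi}\Omega$ is holomorphic,
\begin{equation}\label{eq:dbsigma}
\pb\sigma=e^{-2\vphi}\sum_{a,b}\mu_{ab}\,\veb^a\wedge\iota_b\Omega
=-2ie^{-2\vphi}\,\omega\wedge\left(\mu_{23}\ve^1+\mu_{31}\ve^2+\mu_{12}\ve^3\right),
\end{equation}
where $\iota_b$ is contraction with the vector dual to $\ve^b$. So $d\sigma$ is the sum of a $(3,0)$-form and the product of $\omega$ with a $(1,0)$-form.

The Hodge star acts by $-i$ on both types of form. To see this, note that $\Omega$ and $\omega\wedge\ve^3$ are each the product of $\ve^3$ with a self-dual two-form on $\C^2$, and permute the indices. Therefore $\ast d\sigma=-i\,d\sigma$, and
\begin{equation}
\int_Xd\sigma\wedge\ast d\bar\sigma=i\int_Xd\sigma\wedge d\bar\sigma=0 .
\end{equation}
We conclude that $d\sigma=0$.

By (\ref{eq:dbsigma}), $Z$ is holomorphic.\footnote{For constant dilaton this also follows from a theorem of Ganchev and Ivanov on Killing fields of compact balanced manifolds~\cite[Theorem 3.8]{GI}.} In addition $\cL_Z(e^{-2\vphi}\Omega)=d\sigma=0$, while $\cL_{\bar Z}(e^{-2\vphi}\Omega)=0$ because $\iota_{\bar Z}\Omega=0$. The $v_I$ thus preserve $g$, $J$ and $e^{-2\vphi}\Omega$. Taking the norm of the last form shows that they preserve $\vphi$, and so they preserve $\omega$, $\Omega$ and $H$ too.

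\subsection{The transverse geometry}\label{s:trans}

As $v_I$ is parallel, the derivation $\cL_{v_I}-\nabla^-_{v_I}$ acts on tensors through the skew endomorphism $-\iota_{v_I}H=-f^I$. It annihilates $\omega$ and $\Omega$, so $f^I$ lies in $\mathfrak{su}(3)$: it is a primitive $(1,1)$-form. Now $\iota_{v_1}f^1=\iota_{v_2}f^2=0$ by (\ref{eq:kill}), and the kernel of a $(1,1)$-form is $J$-invariant. Hence both $f^I$ are horizontal. They therefore lie in $\mathfrak{su}(2)$, i.e.\ they are anti-self-dual (ASD):
\begin{equation}\label{eq:asd}
f^I\wedge\omega_a=0 .
\end{equation}
We also learn that $g([v_1,v_2],\cdot)=-H(v_1,v_2,\cdot)=0$. The $v_I$ generate a locally free action of $\R^2$, and the $f^I$ and $\varpi_a$ are basic.

We have seen that $\varpi_1$ and $\varpi_2$ are closed. The form $d(e^{-2\vphi}\omega_3^2)$ is a basic five-form and vanishes. Using (\ref{eq:asd}), conformal balance then becomes
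\begin{equation}
0=d(e^{-2\vphi}\omega\wedge\omega)=2\,d\varpi_3\wedge\eta^1\wedge\eta^2 ,
\end{equation}
so that $\varpi_3$ is closed as well. An $\SU(2)$ structure in four dimensions whose three two-forms are closed is hyper-K\"ahler~\cite{Hitchin}. Thus the local spaces of orbits carry a hyper-K\"ahler metric $g_0$. Evaluating $i(\p-\pb)\omega$ on $\omega=e^{2\vphi}\varpi_3+\eta^1\wedge\eta^2$, we find
\begin{equation}\label{eq:local}
g=e^{2\vphi}g_0+\sum_I\eta^I\otimes\eta^I,\qquad H=-\ast_0de^{2\vphi}+\sum_I\eta^I\wedge f^I .
\end{equation}

We will need one property of $\nabla^+$, noted for principal bundles in~\cite{MMT}. This connection is invariant under the $v_I$, and (\ref{eq:pm}) gives $\nabla^+_{v_I}=\cL_{v_I}$. It is therefore pulled back from the local spaces of orbits. The same is true of the connection on $T_X$ that is the sum of the Levi-Civita connection of $g_0$ and the trivial connection on the span of the $v_I$. Call its curvature $R_0$. The Chern--Simons transgression between the two connections yields
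\begin{equation}\label{eq:transg}
\tr R_+^2=\tr R_0^2+d\gamma ,
\end{equation}
where $\tr R_0^2$ and $\gamma$ are globally defined basic forms.

\subsection{The gauge bundle}

So far the gauge field is an arbitrary instanton on $X$. To constrain it we wedge (\ref{eq:bianchi}) with $\varpi_3$ and integrate.\footnote{For principal bundles over a smooth base, the use of anomaly cancellation to restrict the gauge bundle goes back to~\cite{BBFTY}.} The form $dH\wedge\varpi_3$ is exact, and $\tr R_+^2\wedge\varpi_3$ is a basic six-form. Hence
\begin{equation}\label{eq:FF}
\int_X\tr\cF^2\wedge\varpi_3=0 .
\end{equation}
A real primitive $(1,1)$-form is $\beta=\frac i2\sum\beta_{ab}\,\ve^a\wedge\veb^b$ with $\beta_{ab}$ Hermitian and traceless. It satisfies
\begin{equation}
\beta\wedge\beta\wedge\omega_3=2\left[(\beta_{11}+\beta_{22})\beta_{33}-|\beta_{13}|^2-|\beta_{23}|^2\right]\vol_X=-2\sum_a|\beta_{a3}|^2\vol_X .
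\end{equation}
Since $\tr\cF^2=-\sum_{A,B}\cF^{AB}\wedge\cF^{AB}$, the integrand of (\ref{eq:FF}) is a sum of squares. We conclude that
\begin{equation}\label{eq:Fhor}
\iota_{v_I}\cF=0,\qquad\cF\wedge\omega_a=0 .
\end{equation}
Locally, then, $\cA$ is the pull-back of an ASD connection.

It was shown in~\cite[section 3]{MM} that a NLSM with local data (\ref{eq:asd}), (\ref{eq:local}) and (\ref{eq:Fhor}) has (0,2)+(0,4) supersymmetry. The R-symmetries act through the tensors $\eta^1\wedge\eta^2$ and $\omega_a$, which are globally defined here. This establishes our first result. The second space-time supersymmetry is also visible: replacing $\eta^2$ by $-\eta^2$ in $\omega$ and $\Omega$ gives another solution of the $N=1$ conditions with the same $g$, $H$, $\vphi$ and $\cA$.

\subsection{Flat transverse metrics}\label{s:flat}

We do not yet know that the orbits are compact, so we cannot integrate over a base. Instead, for a basic four-form $\beta$ we set $\langle\beta\rangle=\int_X\beta\wedge\eta^1\wedge\eta^2$. If $\gamma$ is a basic three-form, then $\gamma\wedge f^I=0$, and Stokes' theorem gives $\langle d\gamma\rangle=0$. The Bianchi identity and (\ref{eq:transg}) now imply
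\begin{equation}\label{eq:pretad}
\langle\tr R_0^2\rangle=\langle\tr\cF^2\rangle-\frac4{\alpha'}\sum_I\langle f^I\wedge f^I\rangle .
\end{equation}
By anti-self-duality the right-hand side is a sum of squared norms.

Suppose that $g_0$ is flat. Then $f^I=0$ and $\cF=0$, just as for the $T^4$ base in~\cite{BBFTY}. A non-linear equation for $\vphi$ remains, and we now show that its only solutions are constant.

Take Euclidean coordinates $y^i$ for $g_0$. In the coframe $e^\vphi dy^i,\eta^I$ the connection matrix $S$ of $\nabla^+$ is linear in $\vphi_i=\p_i\vphi$, with constant coefficients. We have
\begin{equation}
\tr R_+^2=\tr(dS\wedge dS)+2\tr(dS\wedge S\wedge S).
\end{equation}
The first term is an $\operatorname{SO}(4)$-invariant quadratic expression in the Hessian $\vphi_{ij}$, hence a combination of $(\Delta\vphi)^2$ and $\vphi_{ij}\vphi_{ij}$. It is a total derivative for every $\vphi$, so it is a multiple of their difference. The Bianchi identity thus takes the form
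\begin{equation}
\left[\delta_{ij}+\kappa e^{-2\vphi}\left(\delta_{ij}\Delta\vphi-\vphi_{ij}\right)\right]\vphi_{ij}+b_i\vphi_i=0 ,
\end{equation}
where $\kappa$ is a fixed multiple of $\alpha'$, and the $b_i$ are smooth functions that depend on the solution.

If $\kappa\ge0$, the matrix in brackets is positive definite near every minimum of $\vphi$. If $\kappa\le0$, it is positive definite near every maximum. In either case the strong maximum principle shows that the set where $\vphi$ attains that global extremum is open, so $\vphi$ is constant. Thus, if $g_0$ is flat, then $H=0$, $\cF=0$, and $g$ is flat.

\subsection{Compact orbits and K3 orbifolds}\label{s:orb}

Let $T$ be the closure of the flows of the $v_I$ in the isometry group of $X$.\footnote{Passing to this closure is a standard device in the theory of Riemannian foliations~\cite{Molino}.} It is a compact torus that preserves $v_I$, $\vphi$ and $\varpi_a$. A vector field $\xi$ in its Lie algebra projects to a Killing field $\xi_0$ of $g_0$. Since $g_0$ is Ricci-flat, the basic function $|\xi_0|^2$ obeys
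\begin{equation}
\tfrac12\Delta_0|\xi_0|^2=|\nabla_0\xi_0|^2 .
\end{equation}
Multiplying by the volume form of $g_0$ and applying $\langle\cdot\rangle$, we see that $\xi_0$ is parallel. There are now two cases.

If some $\xi_0$ is non-zero, then together with its images under the three complex structures it forms a global parallel frame for $g_0$. By section~\ref{s:flat}, $X$ is flat, and it has six parallel vector fields. It is a flat $T^6$.

Otherwise every $\xi$ has the form $h^Iv_I$, and $0=\cL_\xi\eta^I=dh^I$. Then $T$ is two-dimensional, and it acts effectively with finite stabilizers. An isometry that fixes a point is determined by its differential there. A stabilizer therefore acts faithfully on the horizontal space, where it preserves the $\varpi_a$. It is a finite abelian subgroup of $\SU(2)$, and so is cyclic. Hence $B=X/T$ is a compact hyper-K\"ahler orbifold with finitely many singular points $p$, modeled on $\C^2/\Z_{n_p}$. The map $\pi:X\to B$ is a Seifert fibration, by which we mean an orbifold principal $T^2$ bundle with smooth total space.

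The minimal resolution of $B$ has trivial canonical bundle, so it is a K3 surface, a torus, or a primary Kodaira surface~\cite{BHPV}. The last two contain no rational curves and can arise only if $B$ is smooth. A Kodaira surface is not K\"ahler, and a torus gives a flat $T^6$ as above. In all remaining cases the resolution is a K3 surface, and we call $B$ a K3 orbifold.

For a hyper-K\"ahler metric $\tr R_0^2/16\pi^2$ is the Euler density. Each singular point lowers the topological Euler number by $n_p-1$, and the orbifold Gauss--Bonnet theorem~\cite{Satake} subtracts a further $1-1/n_p$. Therefore
\begin{equation}\label{eq:euler}
e(B)\equiv\frac1{16\pi^2}\int_B\tr R_0^2=24-\sum_p\Big(n_p-\frac1{n_p}\Big).
\end{equation}

To summarize, \emph{an $N=1$ background that satisfies (\ref{eq:hyp}) is either a flat $T^6$ with $H=0$ and $\cF=0$, or a Seifert $T^2$ fibration over a K3 orbifold $(B,g_0)$ with at worst $A$-type singularities.} In the latter case let $\Theta^I$ be the connection forms, normalized to period $2\pi$ on a generic fiber, and set $F^I=d\Theta^I$ and $c^I=[F^I/2\pi]$. Then
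\begin{equation}\label{eq:global}
g=e^{2\vphi}g_0+\cG_{IJ}\Theta^I\Theta^J,\qquad H=-\ast_0de^{2\vphi}+\cG_{IJ}\Theta^I\wedge F^J ,
\end{equation}
where $\cG$ is constant, and $F^I$ and $\cF$ are horizontal and ASD. The identity (\ref{eq:pretad}) becomes the tadpole condition
\begin{equation}\label{eq:tad}
-\frac1{\alpha'}\cG_{IJ}\,c^I\cdot c^J+\frac1{16\pi^2}\int_B\tr\cF^2=e(B) .
\end{equation}
The geometries of~\cite{MM} are those without singular points.

\subsection{Solving the Bianchi identity}\label{s:exist}

Conversely, fix $(B,g_0)$, a Seifert fibration with ASD curvatures $F^I$, a constant positive $\cG$, and a connection $\cA$ with horizontal ASD curvature. Suppose that (\ref{eq:tad}) holds. Choose constant combinations $\eta^I$ of the $\Theta^I$ that are orthonormal for $\cG$. For any function $\vphi$ on $B$, the forms
\begin{equation}
\omega=e^{2\vphi}\varpi_3+\eta^1\wedge\eta^2,\qquad\Omega=e^{2\vphi}(\varpi_1+i\varpi_2)\wedge(\eta^1+i\eta^2)
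\end{equation}
satisfy (\ref{eq:susy}), with $H$ as in (\ref{eq:global}); this is the ansatz of~\cite{GP,FY}. The curvature $\cF$ is primitive of type $(1,1)$. The relations (\ref{eq:kill}) hold, so the $v_I$ are parallel.

It remains to solve (\ref{eq:bianchi}) for $\vphi$. For the Chern connection this was done in~\cite{FY,FGV}, and for $\nabla^+$ over a smooth base it was treated in the $\alpha'$ expansion in~\cite{MMS}. We will use the implicit function theorem at large base volume, in the spirit of~\cite{AGF}.

Write $e^{2\vphi}=s^{-2}(1+h)$ with $\int_Bh=0$. By section~\ref{s:trans}, $\nabla^+$ descends to the orbifold bundle $T_B\oplus\R^2$. Consider its matrix in a $g$-orthonormal frame obtained by rescaling a $g_0$-orthonormal one. The $T_B$ block is the spin connection of $g_0$ plus a term linear in $d\log(1+h)$, and it does not depend on $s$. The $\R^2$ block vanishes. Since $g(\nabla^+_Uv_I,W)=f^I(U,W)$, the off-diagonal block is $s(1+h)^{-1/2}$ times a fixed one-form.

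It follows that $P(s,h)=\tr R_+^2$ is a smooth function of $s$, $h$, and the first two derivatives of $h$, even at $s=0$. As a Chern--Weil form it integrates to $16\pi^2e(B)$ for all $s$ and $h$. The Bianchi identity is
\begin{equation}\label{eq:pde}
-d\ast_0dh+s^2\Big[\cG_{IJ}F^I\wedge F^J+\frac{\alpha'}4\big(P(s,h)-\tr\cF^2\big)\Big]=0 .
\end{equation}
By (\ref{eq:tad}), the left-hand side always integrates to zero. It therefore defines a smooth map from pairs $(s,h)$, with $h$ small and of mean zero in the orbifold H\"older space $C^{2,1/2}$, to four-forms of class $C^{0,1/2}$ and zero integral.

This map vanishes at $(0,0)$. Its derivative in $h$ there is the Laplacian, which is an isomorphism between these spaces. Hence (\ref{eq:pde}) has a solution $h=O(s^2)$ for every small $s$. The equation is elliptic at this solution, so $h$ is smooth. Thus, \emph{all data that obey (\ref{eq:tad}) yield an $N=2$ background when the base is sufficiently large.}

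\section{The list of target-spaces}\label{s:top}

Let $B^\circ$ be the smooth locus of $B$, and let $X^\circ=\pi^{-1}(B^\circ)$. We may view $B^\circ$ as the complement of the exceptional curves in the minimal resolution $\widetilde B$. Let $\Lambda=H^2(\widetilde B,\Z)$, the even unimodular lattice of signature $(3,19)$, and let $D\subset\Lambda$ be the span of those curves. The homology sequence of $(\widetilde B,B^\circ)$ is
\begin{equation}\label{eq:hom}
0\to H_2(B^\circ)\to\Lambda\to D^\ast\to H_1(B^\circ)\to0 .
\end{equation}
In particular $H_2(B^\circ)=D^\perp$ is free, of rank $b=b_2(B)=22-\sum_p(n_p-1)$.

The exceptional fibers have codimension four in $X$, so removing them does not change $\pi_1$ or $\pi_2$. The principal bundle $X^\circ\to B^\circ$ then gives
\begin{equation}\label{eq:htpy}
0\to\pi_2(X)\to\pi_2(B^\circ)\to\Z^2\to\pi_1(X)\to\pi_1(B^\circ)\to1 ,
\end{equation}
where the map to $\Z^2$ evaluates the two Chern classes.

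\subsection{Finite covers}\label{s:covers}

If $g_0$ is flat, then so is $X$, and by Bieberbach's theorem $X$ is finitely covered by $T^6$. Assume from now on that $g_0$ is not flat.

The group $\pi_1(B^\circ)$, which is the orbifold fundamental group of $B$, is then finite. If it were infinite, the universal orbifold cover would be non-compact with a cocompact group of isometries, and would contain a geodesic line. A complete orbifold of non-negative Ricci curvature that contains a line splits off a factor of $\R$~\cite{BZ}. The resulting parallel vector would make $g_0$ flat.

By (\ref{eq:htpy}), the image of $\Z^2$ has finite index in $\pi_1(X)$. Choose a torsion-free subgroup $\Gamma$ of finite index in that image, and replace $X$ by the corresponding finite cover. The background lifts, and the period lattice of the new torus is the preimage of $\Gamma$ in $\Z^2$. For the new fibration $\Z^2\to\pi_1(X)$ is onto, so $B^\circ$ is simply connected and $\pi_2(B^\circ)=D^\perp$.

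Since $\pi_1(X)$ is torsion-free, we can choose a basis of $\Z^2$ in which the image of $\pi_2(B^\circ)$ is $\Z^\rho\times0$, with $\rho\le2$. The remaining $2-\rho$ circle bundles are trivial over $B^\circ$. Their isotropy characters are then trivial, and the trivializations extend over the singular points because the links have $H^1=0$. Hence
\begin{equation}
X=Y\times T^{2-\rho},\qquad\pi_1(Y)=1,\qquad H_2(Y)=\pi_2(X)=\Z^{b-\rho},
\end{equation}
with $Y$ a smooth spin manifold. The base carries three independent self-dual classes and at least $\rho$ independent ASD classes, so
\begin{equation}
3\le b-\rho\le22-\rho .
\end{equation}

If $\rho=0$, then $Y=B$ is a smooth K3 surface.

If $\rho=1$, we use Smale's theorem that a closed simply connected spin five-manifold is determined by $H_2$~\cite{Smale}. It gives $Y=Y_{b-1}$.

If $\rho=2$, Poincar\'e duality shows that $X$ has torsion-free homology, and $\chi(X)=0$ gives $b_3=2b_2+2$. Since $H_2(X)$ injects into $H_2(B^\circ)$, every real class of degree two on $X$ comes from $B$ and has a basic representative. So does $p_1(X)$, by (\ref{eq:transg}). The cubic form and the pairing with $p_1$ therefore vanish on $H^2(X)$. By Wall's theorem~\cite{Wall}, these two forms and the Betti numbers determine a closed simply connected spin six-manifold with torsion-free homology. Hence $X=M_{b-2}$.

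Thus, every target-space is finitely covered by a manifold in (\ref{eq:list}). No two entries have a common cover, since their universal covers have different homology.

\subsection{A family of examples}

The first two entries of (\ref{eq:list}) are realized by the flat torus and by the standard embedding on $K3\times T^2$. For the others we use a base with a single $A_{n-1}$ point, $1\le n\le19$, where $n=1$ means a smooth base.

Let $C_1,\ldots,C_{n-1}$ be simple roots of $A_{n-1}$, with $C_i^2=-2$ and $C_i\cdot C_{i+1}=1$. Put $\epsilon=0$ for odd $n$ and $\epsilon=1$ for even $n$. For $n\le18$ define an even lattice $N$ by adjoining generators $x_1,x_2$, whose only non-zero products are
\begin{equation}
x_1\cdot C_1=1,\qquad x_1^2=n-21-\epsilon,\qquad x_1\cdot x_2=\epsilon,\qquad x_2^2=-4 .
\end{equation}
For $n=19$ adjoin only $x_1$, with $x_1\cdot C_1=1$ and $x_1^2=-6$, and set $x_2=0$.

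Let $y_I$ be the projection of $x_I$ orthogonal to the $C_i$. Then $y_1^2=x_1^2+1-1/n$ and $y_2=x_2$, so that in all cases
\begin{equation}\label{eq:key}
-\left(y_1^2+y_1\cdot y_2+y_2^2\right)=24-n+\frac1n .
\end{equation}
For $n\le18$ and integers $(p,q)\neq(0,0)$ we have
\begin{equation}
-(py_1+qy_2)^2\ge3p^2-2|pq|+4q^2\ge3 ,
\end{equation}
while $-y_1^2>5$ for $n=19$. So $N$ is negative definite, and its only vectors of square $-2$ are the roots of $A_{n-1}$.

An even negative definite lattice of rank $t\le19$ embeds primitively in $\Lambda$ if its discriminant group can be generated by fewer than $22-t$ elements~\cite[Corollary 1.12.3]{Nikulin}. In the Gram matrix of $N$, the block with rows $C_1,\ldots,C_{n-1}$ and columns $x_1,C_1,\ldots,C_{n-2}$ is triangular with unit diagonal. Two generators therefore suffice. As $N$ has rank at most $19$, it embeds primitively.

A generic positive three-plane $\Pi\subset N^\perp\otimes\R$ then has $\Lambda\cap\Pi^\perp=N$. Every positive three-plane is the period of a hyper-K\"ahler K3 orbifold, whose exceptional curves are simple roots for the $-2$ vectors of $\Lambda\cap\Pi^\perp$~\cite{Kobayashi,Anderson}. We obtain $(B,g_0)$ with one $A_{n-1}$ point and with $D$ spanned by the $C_i$. The classes $y_I$ are ASD, and the right-hand side of (\ref{eq:key}) is $e(B)$.

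The smooth locus of this $B$ is simply connected. Indeed, $e(B)>5$, so $g_0$ is not flat and $\pi_1(B^\circ)$ has some finite order $m$. Applying (\ref{eq:euler}) to the universal orbifold cover gives $m\,e(B)\le24$. Hence $m\le4$, and the group is abelian. But $D$ is primitive, so $H_1(B^\circ)=0$ by (\ref{eq:hom}).

The classes $x_I$ define circle bundles over $B^\circ$. A circle bundle on the link $S^3/\Z_n$ is given by a character of $\Z_n$, so these extend to orbifold bundles $P_I\to B$. They have real Chern classes $y_I$ and admit ASD connections. The class $x_1$ restricts to a generator of $H^2(S^3/\Z_n,\Z)=D^\ast/D$. Its character is therefore faithful, and both $P_1$ and $P_1\times_BP_2$ are smooth.

Primitivity of $N$ makes $\Lambda\to N^\ast$ surjective. Hence $x_1$ maps $D^\perp$ onto $\Z$, and for $n\le18$ the pair $(x_1,x_2)$ maps it onto $\Z^2$. By (\ref{eq:htpy}) and section~\ref{s:covers},
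\begin{equation}
P_1=Y_{22-n}\quad(1\le n\le19),\qquad P_1\times_BP_2=M_{21-n}\quad(1\le n\le18).
\end{equation}
These are exactly the ranges in (\ref{eq:list}).

We now choose the remaining data. On $M_{21-n}$ we take
\begin{equation}\label{eq:ex2}
\cG=\alpha'\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix},\qquad\cA=0 .
\end{equation}
The tadpole condition is then (\ref{eq:key}). On $Y_{22-n}\times S^1$ we take
\begin{equation}\label{eq:ex1}
\cG_{11}=\tfrac34\alpha',\qquad\cG_{12}=0,\qquad E=(L\oplus L^{-1})_\R ,
\end{equation}
with $\cG_{22}$ arbitrary. Here $L$ is the pull-back of the line bundle associated to $P_2$, with its connection shifted by the Wilson line $\frac12\Theta^1$. The left-hand side of (\ref{eq:tad}) is $-\frac34y_1^2-(y_2+\frac12y_1)^2$, which is again (\ref{eq:key}). In both cases section~\ref{s:exist} provides a solution.

\subsection{Flux quantization}\label{s:quant}

The periods of $H$ must agree with the Chern--Simons invariants of the connections~\cite{RW,Witten}. This is conveniently stated with differential characters~\cite{CS}. A character is a homomorphism from smooth cycles to $\R/\Z$, whose value on a boundary is the integral of a curvature form. We need the following standard facts.

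A form $\beta$ defines a character $[\beta]$ by integration. A circle bundle with connection defines a character $\ch$. A spin bundle with connection defines a character $\lh$, which refines $p_1/2$ and has curvature $-\tr\cF^2/16\pi^2$. These constructions commute with pull-back. Characters can be multiplied, and the product of $[\beta]$ with a character of curvature $K$ is $[\beta\wedge K]$. Finally, $\lh((L\oplus L^{-1})_\R)=\ch(L)^2$.

The quantization condition is that
\begin{equation}
\delta\equiv\Big[\frac H{4\pi^2\alpha'}\Big]+\lh(E)-\lh(T_X,\nabla^+)
\end{equation}
vanish on all three-cycles. It includes the integral anomaly condition $\frac12p_1(E)=\frac12p_1(T_X)$. The Bianchi identity says that $\delta$ has zero curvature, so its value depends only on the homology class of the cycle. A three-cycle can be moved off the exceptional fiber, and so it is enough to work on $X^\circ$.

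Let $\ch_I$ be the character of $P_I$ over $B^\circ$, and put $\widehat Q=\ch_1^{\,2}+\ch_1\ch_2+\ch_2^{\,2}$ and $\vartheta^I=\Theta^I/2\pi$. For (\ref{eq:ex2}) we have $\pi^\ast\ch_I=[\vartheta^I]$. The forms $\vartheta^1d\vartheta^2$ and $\vartheta^2d\vartheta^1$ differ by an exact form, so the fiber term of $H$ contributes
\begin{equation}
[\vartheta^1d\vartheta^1+\vartheta^1d\vartheta^2+\vartheta^2d\vartheta^2]=\pi^\ast\widehat Q .
\end{equation}
For (\ref{eq:ex1}) we have $\pi^\ast\ch_1=[\vartheta^1]$, and the fiber term and the gauge bundle together contribute
\begin{equation}
\big[\tfrac34\vartheta^1d\vartheta^1\big]+\big(\pi^\ast\ch_2+[\tfrac12\vartheta^1]\big)^2=\pi^\ast\widehat Q .
\end{equation}
Since $\nabla^+$ descends to the base, in both cases $\delta=\pi^\ast\delta_B$ on $X^\circ$, with
\begin{equation}
\delta_B=\Big[\frac{-\ast_0de^{2\vphi}}{4\pi^2\alpha'}\Big]+\widehat Q-\lh(T_{B^\circ}\oplus\R^2,\nabla^+).
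\end{equation}
This character also has zero curvature, so it factors through $H_3(B^\circ,\Z)$. By duality that group is $H^1(\widetilde B,C;\Z)$, where $C$ is the exceptional locus. It vanishes because $C$ is connected or empty and $H^1(\widetilde B,\Z)=0$. Hence $\delta=0$. For the flat torus and the standard embedding $\delta=0$ is immediate.

Thus, \emph{each of the thirty-nine manifolds in (\ref{eq:list}) carries a background with at least $N=2$ supersymmetry and quantized flux, and every $N=1$ background with a $\nabla^-$-parallel vector field is finitely covered by one of them.}

\section{Discussion}

We have seen that on a compact target-space the structure assumed in~\cite{MM} follows from a single parallel vector field. The torsional geometry is controlled by the holomorphic volume form, with no use of the Bianchi identity. That identity is needed to make the gauge curvature horizontal and the orbits compact. Apart from the constancy of the dilaton in the flat case, these steps use it only after integration. This suggests, though it does not prove, that the list is unchanged by higher corrections in $\alpha'$.

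The classification is up to finite covers, and it would be useful to know which quotients occur. It would also be interesting to describe the examples (\ref{eq:ex2}) as exact conformal field theories. They leave the ten-dimensional gauge group unbroken and have a smooth target-space, although the base can be as singular as $A_{17}$. A natural first step is to extend the T-duality arguments of~\cite{IMMP} and the linear models of~\cite{IMP} to such bases.

\end{document}
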